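\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\RR}{\mathbb{R}}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the debiased Gaussian limit for discrete optimal transport and general linear programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Bunea, and Niles-Weed introduced an estimator of the solution to a linear program, such as a discrete optimal transport plan, that is asymptotically Gaussian around the true solution. Their main theorem expands the solution to a penalized program in the penalty parameter and the perturbation of the constraints. This work gives a short, self-contained proof of that theorem. We minimize the penalized objective over a small ball around the predicted solution. A single inequality then shows that the penalized program has a unique solution and bounds its distance from the prediction. No dual program, strict complementarity, or global growth estimate is needed, and the limit law and bootstrap consistency follow in a few lines. The proof removes two hypotheses of the original results. We also correct a constant in the definition of the remainder, and show that the correction is necessary. It affects none of the rates used in the original paper.
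\end{abstract}

\section{Introduction}
Many uses of optimal transport in statistics call for inference on the optimal \emph{plan} between two distributions known only through samples. For finitely supported distributions, the plan is the solution $x^\star$ to a linear program
\begin{equation}\label{eq:lp}
\min_{x\in\RR^m}\ \langle c,x\rangle,\qquad \text{s.t. } Ax=b,\ x\ge 0,
\end{equation}
in which $c$ lists the transport costs, $A\in\RR^{k\times m}$ computes row and column sums, and $b$ lists the marginals. The data supply an estimate $b_n$ such that
\begin{equation}\label{eq:bn}
q_n(b_n-b)\overset{d}{\to}G
\end{equation}
for some $q_n\to\infty$. Typically $q_n=\sqrt n$ and $G$ is a centered Gaussian. Everything below applies to a general program of the form~\eqref{eq:lp}.

Because $x^\star$ need not be differentiable in $b$, substituting $b_n$ into~\eqref{eq:lp} can produce a limit that is neither Gaussian nor centered. \citet{LBN25} instead solve
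\begin{equation}\label{eq:pen}
x(r,b')=\argmin_{x:\,Ax=b'}f_r(x),\qquad f_r(x)=\langle c,x\rangle+r\sum_{i=1}^m p(-x_i/r),
\end{equation}
for a convex penalty $p$ and a small $r>0$. Their main theorem is an expansion
\begin{equation}\label{eq:informal}
x(r,b')=x^\star+rd^\star+M^\star(b'-b)+\text{remainder},
\end{equation}
where the vector $d^\star$ and the matrix $M^\star$ do not depend on $r$ or $b'$. The bias $rd^\star$ drops out of the extrapolated estimator
\begin{equation}\label{eq:est}
\hat x_n=2x(r_n/2,b_n)-x(r_n,b_n),
\end{equation}
so $q_n(\hat x_n-x^\star)\overset{d}{\to}M^\star G$ for suitable $r_n\to0$.

This paper gives a simpler proof of~\eqref{eq:informal} and of the limit law. The original proof first obtains $x(r,b')$ by duality. That point could lie anywhere, so locating it requires a lower bound on the objective over its entire domain. We reverse the order. We let $z$ be the sum of the three explicit terms in~\eqref{eq:informal} and minimize $f_r$ over the feasible points of a small ball around $z$. A minimizer exists by compactness, and Taylor's theorem applies throughout the ball. Moving from this minimizer toward $z$ cannot lower the objective, and this one inequality bounds its distance to $z$ by the desired remainder. The minimizer therefore lies inside the ball, and by convexity it solves~\eqref{eq:pen}.

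The argument needs no lower bound on $\|b'-b\|$, so the population case $b'=b$ requires no separate treatment and $G$ may have an atom at zero. One detail of the original statement must be corrected. Its remainder is measured by $p'(-1/r)$, whereas the relevant quantity is $p'(-\kappa/r)$, with $\kappa$ below the positive entries of $x^\star$. The difference is immaterial for the polynomial rates used by \citet{LBN25}. We show that our theorem covers every pair of a penalty and a rate for which their expansion holds for all admissible linear programs.

Section~\ref{sec:prelim} lists the assumptions, and Section~\ref{sec:expansion} states the expansion. Sections~\ref{sec:debias} and~\ref{sec:boot} treat the debiased estimator and the bootstrap. The proofs are in the appendix, where Appendices~\ref{app:prelim} and~\ref{app:main} contain the entire proof of the expansion.

\subsection{Prior work}
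The non-Gaussian limits of the plug-in estimator were described by \citet{KMZ22} and \citet{LBN23}. Entropic regularization gives Gaussian limits around a regularized plan \citep{KTM20}. For $b'=b$, penalty trajectories were studied by \citet{CSM94}, who obtained~\eqref{eq:informal} for the exponential penalty, and by \citet{ACH97}. The extrapolation in~\eqref{eq:est} goes back to \citet{Ric11}.

The closest work is \citet{LBN25}, which contains the only earlier proof of the full expansion that we know of. We take from it the rescaling $x=x^\star+rd$, the programs defining $d^\star$ and $M^\star$, the separate treatment of the zero and positive coordinates of $x^\star$, and the observation that two terms of a Taylor expansion vanish on $\ker A$. We use none of its results. In particular, we dispense with its two applications of Fenchel duality, the dual Slater condition and strict complementarity on which they rest, its lemma on bases (Lemma~A.1), and its global growth bound for convex functions (Lemma~A.3).

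Looking for an optimizer in a small ball is a classical device in likelihood theory \citep{Cra46,AS58}. Its combination with convexity is developed by \citet[Lemma~2]{HP93}, who compare function values where we compare gradients. Our construction of $d^\star$ uses standard recession and steepness arguments \citep[Sections~8, 26, and~27]{Roc70}, which we write out.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm, and $u\ll v$ for $u=o(v)$. The conjugate of $q:(0,\infty)\to\RR$ is $q^*(s)=\sup_{y>0}\{sy-q(y)\}$. Constants may depend on $A$, $b$, $c$, $p$, and the rate $\beta$ defined below, but never on $r$, $b'$, or $n$.

\section{Technical preliminaries}\label{sec:prelim}
Our two standing assumptions are Assumptions~2 and~3 of \citet{LBN25}.

\subsection{Assumptions on the linear program}
\begin{assumption}\label{as:lp}
The program~\eqref{eq:lp} has a unique solution $x^\star$, some $x^0$ with strictly positive entries satisfies $Ax^0=b$, and $A$ has rank $k$.
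\end{assumption}
Let $I_0=\{i:x_i^\star=0\}$ and $x_{\min}=\min_{i\notin I_0}x_i^\star$, with $x_{\min}=+\infty$ if $x^\star=0$. Uniqueness enters only through the implication
\begin{equation}\label{eq:unique}
Aw=0,\quad w_i\ge0\ \text{ for } i\in I_0,\quad \langle c,w\rangle\le0\qquad\Longrightarrow\qquad w=0,
\end{equation}
which holds because, for such $w$, the point $x^\star+tw$ solves~\eqref{eq:lp} for small $t>0$.

\subsection{Valid penalty functions}
\begin{assumption}\label{as:p}
We have $p=q^*$ for a function $q:(0,\infty)\to\RR$ whose second derivative exists and is strictly positive and locally Lipschitz. Moreover, $q'(y)\to-\infty$ as $y\downarrow0$, and $\tau:=\lim_{y\to\infty}q'(y)\in[0,+\infty]$.
\end{assumption}

\begin{lemma}\label{lem:p}
The function $p$ is convex, lower semi-continuous, and equal to $+\infty$ on $(\tau,\infty)$. On $(-\infty,\tau)$ it is finite, $p'$ increases from $0$ to $+\infty$, and $p''$ is strictly positive and locally Lipschitz.
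\end{lemma}

The remainder in~\eqref{eq:informal} depends on how fast $p'$ vanishes at $-\infty$.
\begin{definition}\label{def:rate}
A positive function $\beta$ with $\beta(r)\to0$ as $r\downarrow0$ is a \emph{decay rate} of $p'$ if $p'(-\kappa/r)=O(\beta(r))$ as $r\downarrow 0$ for some $\kappa\in(0,x_{\min})$.
\end{definition}
This places no restriction on $p$, since $\beta(r)=p'(-\kappa/r)$ is always a decay rate.

\begin{remark}
Definition~1 of \citet{LBN25} takes $\kappa=1$. A rate in their sense is also a rate in ours if $x_{\min}>1$. The same is true for any $x_{\min}$ if $\beta(2r)=O(\beta(r))$, because then $p'(-2^{-j}/r)=O(\beta(2^jr))=O(\beta(r))$ for each $j\ge 0$. This covers all the rates they list: $r$ for the log barrier, $r^{\alpha+1}$ for the barrier $|s|^{-\alpha}$, and any power of $r$ for the exponential and smoothed quadratic penalties.
\end{remark}

\section{Asymptotic expansion of the solution to the penalized program}\label{sec:expansion}
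From now on, Assumptions~\ref{as:lp} and~\ref{as:p} are in force. We first define the coefficients in~\eqref{eq:informal}. Substituting $x=x^\star+rd$ into $f_r/r$ and discarding a constant and the penalties on the positive coordinates of $x^\star$ leaves
\[
g(d)=\langle c,d\rangle+\sum_{i\in I_0}p(-d_i).
\]

\begin{proposition}\label{prop:d}
The function $g$ has a unique minimizer $d^\star$ on $\ker A$. It satisfies $-d_i^\star<\tau$ for $i\in I_0$ and $\nabla g(d^\star)\perp\ker A$. The Hessian $\Sigma=\nabla^2g(d^\star)=\operatorname{diag}\big(p''(-d_i^\star)\mathbf 1_{\{i\in I_0\}}\big)$ satisfies $\langle\Sigma w,w\rangle\ge\mu\|w\|^2$ for some $\mu>0$ and all $w\in\ker A$.
\end{proposition}

\begin{proposition}\label{prop:M}
There is a matrix $M^\star\in\RR^{m\times k}$ such that, for every $y\in\RR^k$, the vector $M^\star y$ is the unique minimizer of $\langle\Sigma x,x\rangle$ subject to $Ax=y$. It satisfies $\Sigma M^\star y\perp\ker A$.
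\end{proposition}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
There exist $\delta,C>0$ such that, whenever $0<r\le\delta$ and $\|b'-b\|\le\delta r$, the program~\eqref{eq:pen} has a unique solution and
\begin{equation}\label{eq:bound}
\|x(r,b')-z\|\le C\Big(\frac{\|b'-b\|^2}{r}+r\sum_{i\notin I_0}p'(-z_i/r)\Big),\qquad z:=x^\star+rd^\star+M^\star(b'-b).
\end{equation}
Consequently, for any decay rate $\beta$ of $p'$, uniformly over $\|b'-b\|\le\delta r$,
\begin{equation}\label{eq:expansion}
x(r,b')=x^\star+rd^\star+M^\star(b'-b)+O\Big(\frac{\|b'-b\|^2}{r}+r\beta(r)\Big)\quad\text{as } r\to0.
\end{equation}
\end{theorem}

Theorem~5.3 of \citet{LBN25} is~\eqref{eq:expansion} in the range $r\beta(r)\ll\|b'-b\|\ll r$, and their Theorem~4.2 is the case $b'=b$. Their proof bounds the terms $p'(-z_i/r)$ in~\eqref{eq:bound} by $O(\beta(r))$, and this is the step that requires Definition~\ref{def:rate}. The next result, which is not used in the proof of Theorem~\ref{thm:main}, shows that the requirement cannot be dropped.

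\begin{proposition}\label{prop:necessary}
Fix $p$ and a positive function $\beta$ with $\beta(r)\to0$ as $r\downarrow0$. The expansion~\eqref{eq:expansion} holds in the range $r\beta(r)\ll\|b'-b\|\ll r$ for every program satisfying Assumption~\ref{as:lp} if and only if $p'(-\kappa/r)=O(\beta(r))$ for every $\kappa>0$.
\end{proposition}

For example, $p=\exp$ and $\beta(r)=e^{-1/r}$ satisfy this condition for $\kappa=1$ but not for $\kappa=1/2$.

\section{Debiasing and distributional limits}\label{sec:debias}
Applying Theorem~\ref{thm:main} with $b'=b_n$ gives Theorems~5.4 and~6.1 of \citet{LBN25}, without their standing assumption that $\mathbb P(G=0)=0$.

\begin{theorem}\label{thm:clt}
Suppose that~\eqref{eq:bn} holds, that $r_n\to0$, and that $r_n\beta(r_n)\ll q_n^{-1}\ll r_n$ for a decay rate $\beta$ of $p'$. Then $x(r_n,b_n)$ and $\hat x_n$ are well defined with probability tending to one, and
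\[
q_n\big(x(r_n,b_n)-r_nd^\star-x^\star\big)\overset{d}{\to}M^\star G,\qquad q_n(\hat x_n-x^\star)\overset{d}{\to}M^\star G.
\]
\end{theorem}
On the exceptional event, the estimators may be given any value.

\section{Bootstrap}\label{sec:boot}
Let $b_n$ be the average of i.i.d.\ vectors $Z_1,\dots,Z_n$ with mean $b$ and covariance matrix $V$, so that~\eqref{eq:bn} holds with $q_n=\sqrt n$ and $G\sim\mathcal N(0,V)$. Let $\tilde b_n$ be the average of $n$ draws with replacement from the sample, and define $\tilde x_n$ by~\eqref{eq:est} with $\tilde b_n$ in place of $b_n$. Write $BL_1$ for the set of $1$-Lipschitz functions $\RR^m\to[-1,1]$. We recover Theorem~7.1 of \citet{LBN25}.

\begin{theorem}\label{thm:boot}
If $r_n$ is as in Theorem~\ref{thm:clt} with $q_n=\sqrt n$, then
\[
\sup_{\phi\in BL_1}\Big|\mathbb E\big[\phi(\sqrt n(\tilde x_n-\hat x_n))\mid Z_1,\dots,Z_n\big]-\mathbb E\big[\phi(\sqrt n(\hat x_n-x^\star))\big]\Big|\overset{p}{\to}0.
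\]
\end{theorem}

\section{Conclusion}
Once $d^\star$ has been defined, the expansion behind the debiased estimator is a local statement, and one first-order inequality proves it. That inequality also explains the remainder: the term $\|b'-b\|^2/r$ is the Taylor error on the zero coordinates of $x^\star$, and the term $r\beta(r)$ comes from the slope of the penalty on the positive ones.

\appendix

\section{Preliminaries}\label{app:prelim}
\subsection{Penalty functions}
\begin{proof}[Proof of Lemma~\ref{lem:p}]
As a supremum of affine functions, $p$ is convex and lower semi-continuous. The inverse $\psi$ of $q'$ is an increasing $C^1$ bijection from $(-\infty,\tau)$ onto $(0,\infty)$. For $s<\tau$, the concave function $y\mapsto sy-q(y)$ is maximal at $\psi(s)$, so $p(s)=s\psi(s)-q(\psi(s))$. Hence $p'=\psi$ and $p''=1/(q''\circ\psi)$, which is positive and locally Lipschitz. For $s>\tau$, the same concave function has slope at least $s-\tau$, so $p(s)=+\infty$.
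\end{proof}

\subsection{The auxiliary programs}
\begin{proof}[Proof of Proposition~\ref{prop:d}]
The vector $h=x^0-x^\star\in\ker A$ has $h_i>0$ for $i\in I_0$, so $g(h)<\infty$. If the closed convex set $\{d\in\ker A:g(d)\le g(h)\}$ were unbounded, it would contain a ray $\{h+tw:t\ge0\}$ with $0\neq w\in\ker A$. For any numbers $y_i>0$, the inequality $p(s)\ge sy_i-q(y_i)$ would then give
\[
g(h)\ge g(h+tw)\ge \text{const}+t\Big(\langle c,w\rangle-\sum_{i\in I_0}y_iw_i\Big)\qquad\text{for all } t\ge0,
\]
so $\langle c,w\rangle\le\sum_{i\in I_0}y_iw_i$. Sending a single $y_i$ to infinity yields $w_i\ge0$, and sending all of them to zero yields $\langle c,w\rangle\le0$. This contradicts~\eqref{eq:unique}. The set is therefore compact, and the lower semi-continuous function $g$ has a minimizer $d^\star$ on $\ker A$.

For $i\in I_0$ we have $-d_i^\star\le\tau$ and $-h_i<\tau$, so $d(t)=d^\star+t(h-d^\star)$ satisfies $-d_i(t)<\tau$ for $0<t<1$. The convex function $t\mapsto g(d(t))$ is minimal at $t=0$, so its derivative on $(0,1)$ is nonnegative:
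\[
\sum_{i\in I_0}p'(-d_i(t))\,(h_i-d_i^\star)\le\langle c,h-d^\star\rangle.
\]
As $t\downarrow0$, a term with $-d_i^\star<\tau$ stays bounded, while a term with $-d_i^\star=\tau$ would tend to $+\infty$, since $h_i+\tau>0$. Hence $-d_i^\star<\tau$ for all $i\in I_0$. It follows that $g$ is $C^2$ near $d^\star$ and that $\nabla g(d^\star)\perp\ker A$.

If $w\in\ker A$ and $\langle\Sigma w,w\rangle=0$, then $w$ vanishes on $I_0$, and~\eqref{eq:unique} applied to $w$ or $-w$ gives $w=0$. Thus $\Sigma$ is positive definite on $\ker A$. In particular, $d^\star$ is a strict local minimizer, and by convexity it is the only minimizer.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:M}]
The conditions $Ax=y$ and $\Sigma x\perp\ker A$ form a system of $k+(m-k)$ linear equations in $m$ unknowns. For $y=0$ its only solution is $0$, by Proposition~\ref{prop:d}. For every $y$ it therefore has a unique solution $x=M^\star y$, linear in $y$. Any other feasible point is $x+w$ with $0\ne w\in\ker A$, and $\langle\Sigma(x+w),x+w\rangle=\langle\Sigma x,x\rangle+\langle\Sigma w,w\rangle>\langle\Sigma x,x\rangle$.
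\end{proof}

\section{Proof of main theorems}
\subsection{Asymptotic expansion: proof of Theorem~\ref{thm:main}}\label{app:main}
\begin{proof}
By Lemma~\ref{lem:p} and Proposition~\ref{prop:d}, there are $L,\rho>0$ such that, for $\|v\|\le2\rho$, we have $-d_i^\star-v_i<\tau$ for $i\in I_0$ and
\begin{equation}\label{eq:taylor}
\|\nabla g(d^\star+v)-\nabla g(d^\star)-\Sigma v\|\le L\|v\|^2.
\end{equation}
Decrease $\rho$ so that $4L\rho\le\mu$. Set
\[
a=M^\star(b'-b)/r,\qquad \eta=\sum_{i\notin I_0}p'(-z_i/r),
\]
and note that $z=x^\star+r(d^\star+a)$ and $Az=b'$. As $\delta\to0$, uniformly over the allowed pairs $(r,b')$, we have $a\to0$ and $z_i/r\to+\infty$ for $i\notin I_0$, and hence $\eta\to0$. We may therefore fix $\delta$ so that
\[
\|a\|\le\rho,\qquad z_i/r>\rho\ \text{ for } i\notin I_0,\qquad 4L\|a\|^2+2\eta<\mu\rho.
\]
By the first two conditions, every argument of $p$ in $f_r(z+rw)$ is less than $\tau$ when $\|w\|\le\rho$.

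Let $w$ minimize $f_r(z+rw)$ over the compact ball $\{w\in\ker A:\|w\|\le\rho\}$. The function $t\mapsto f_r(z+trw)$ on $[0,1]$ is minimal at $t=1$, so
\begin{align*}
0\ge\langle\nabla f_r(z+rw),w\rangle
&=\langle\nabla g(d^\star+a+w),w\rangle-\sum_{i\notin I_0}p'(-z_i/r-w_i)\,w_i\\
&\ge\mu\|w\|^2-L\|a+w\|^2\|w\|-\eta\|w\|.
\end{align*}
For the inner product we used~\eqref{eq:taylor} with $v=a+w$, together with the orthogonality of $\nabla g(d^\star)$ and $\Sigma a$ to $w$. For the sum we used $p'(s-w_i)w_i\le p'(s)w_i\le p'(s)\|w\|$, which holds because $p'$ is increasing and positive. Since $L\|a+w\|^2\le2L\|a\|^2+\frac\mu2\|w\|$, we conclude that
\begin{equation}\label{eq:w}
\|w\|\le\frac{4L\|a\|^2+2\eta}{\mu}<\rho.
\end{equation}

The constraint $\|w\|\le\rho$ is thus inactive, and $z+rw$ is a local minimizer of $f_r$ on $\{x:Ax=b'\}$. It is strict because $p''>0$, so by convexity it is the unique solution to~\eqref{eq:pen}. Multiplying~\eqref{eq:w} by $r$ gives~\eqref{eq:bound}. Finally, let $\kappa$ be as in Definition~\ref{def:rate}. For small $r$ we have $z_i\ge\kappa$ for all $i\notin I_0$, so $\eta\le m\,p'(-\kappa/r)=O(\beta(r))$. This gives~\eqref{eq:expansion}.
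\end{proof}

\subsection{Limit laws: proof of Theorems~\ref{thm:clt} and~\ref{thm:boot}}
\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Since $b_n-b=O_p(q_n^{-1})=o_p(r_n)$, with probability tending to one Theorem~\ref{thm:main} applies to $b'=b_n$ at both $r=r_n$ and $r=r_n/2$. In both cases, for large $n$, the sum in~\eqref{eq:bound} is at most $m\,p'(-\kappa/r_n)=O(\beta(r_n))$, as $p'$ is increasing. Both remainders are therefore $O_p\big(q_n^{-2}r_n^{-1}+r_n\beta(r_n)\big)=o_p(q_n^{-1})$, and
\begin{align}
x(r_n,b_n)&=x^\star+r_nd^\star+M^\star(b_n-b)+o_p(q_n^{-1}),\nonumber\\
\hat x_n&=x^\star+M^\star(b_n-b)+o_p(q_n^{-1}).\label{eq:linear}
\end{align}
The claims follow from~\eqref{eq:bn} and Slutsky's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boot}]
The only property of $b_n$ used to derive~\eqref{eq:linear} was $b_n-b=O_p(q_n^{-1})$. The vector $\tilde b_n$ shares it, since $\mathbb E\|\tilde b_n-b_n\|^2\le\operatorname{tr}(V)/n$. Subtracting the two expansions gives
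\[
\sqrt n(\tilde x_n-\hat x_n)=M^\star\sqrt n(\tilde b_n-b_n)+\xi_n,\qquad \xi_n=o_p(1).
\]
Uniformly in $\phi\in BL_1$, dropping $\xi_n$ changes the conditional expectation in the theorem by at most $\mathbb E[\min\{2,\|\xi_n\|\}\mid Z_1,\dots,Z_n]$, which tends to zero in $L^1$. By the bootstrap central limit theorem for the mean of i.i.d.\ vectors with covariance $V$ \citep[Theorem~23.4]{Vaa98}, the conditional law of $\sqrt n(\tilde b_n-b_n)$ converges weakly to $\mathcal N(0,V)$ almost surely. Weak convergence on $\RR^m$ is uniform over $BL_1$. Together with Theorem~\ref{thm:clt}, this shows that both expectations in the theorem converge in probability to $\mathbb E[\phi(M^\star G)]$, uniformly in $\phi$.
\end{proof}

\subsection{The decay rate: proof of Proposition~\ref{prop:necessary}}
\begin{proof}
Sufficiency follows from Theorem~\ref{thm:main}. For necessity, fix $\kappa>0$ and consider
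\begin{equation}\label{eq:example}
\min_{x\in\RR^2}\ x_2,\qquad\text{s.t. } x_1+x_2=b,\ x\ge0,
\end{equation}
with $b=\kappa/2$. Here $x^\star=(b,0)$, $p'(-d_2^\star)=1$, and $M^\star y=(y,0)$. The choice $b'=b+r\sqrt{\beta(r)}$ lies in the stated range. For $x=x(r,b')$, the expansion~\eqref{eq:expansion} then gives $x_1\to\kappa/2$ and $x_2/r=d_2^\star+O(\beta(r))$. The first-order condition for~\eqref{eq:pen} is
\begin{equation}\label{eq:foc}
p'(-x_2/r)=1+p'(-x_1/r).
\end{equation}
For small $r$, it follows that
\[
p'(-\kappa/r)\le p'(-x_1/r)=p'(-x_2/r)-p'(-d_2^\star)=O(\beta(r)).\qedhere
\]
\end{proof}

\begin{remark}
The limit law needs the same correction. In~\eqref{eq:example}, take $b=1/4$, $p=\exp$, $q_n=\sqrt n$, and $r_n=1/\log n$. Then $r_n\beta(r_n)\ll q_n^{-1}\ll r_n$ for $\beta(r)=p'(-1/r)$. Since $d^\star=0$, Theorem~\ref{thm:main} gives $x_1=1/4+o_p(r_n)$ for $x=x(r,b_n)$ and $r\in\{r_n,r_n/2\}$. By~\eqref{eq:foc}, $x_2=-(1+o_p(1))\,re^{-1/(4r)}$. The second coordinate of $\sqrt n(\hat x_n-x^\star)$ is therefore $(1+o_p(1))\,n^{1/4}/\log n$, which diverges.
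\end{remark}

\begin{thebibliography}{99}

\bibitem[Aitchison and Silvey(1958)]{AS58}
J.~Aitchison and S.~D. Silvey.
Maximum-likelihood estimation of parameters subject to restraints.
\emph{Annals of Mathematical Statistics}, 29(3):813--828, 1958.

\bibitem[Auslender et~al.(1997)]{ACH97}
A.~Auslender, R.~Cominetti, and M.~Haddou.
Asymptotic analysis for penalty and barrier methods in convex and linear programming.
\emph{Mathematics of Operations Research}, 22(1):43--62, 1997.

\bibitem[Cominetti and San~Mart\'in(1994)]{CSM94}
R.~Cominetti and J.~San~Mart\'in.
Asymptotic analysis of the exponential penalty trajectory in linear programming.
\emph{Mathematical Programming}, 67:169--187, 1994.

\bibitem[Cram\'er(1946)]{Cra46}
H.~Cram\'er.
\emph{Mathematical Methods of Statistics}.
Princeton University Press, 1946.

\bibitem[Hjort and Pollard(1993)]{HP93}
N.~L. Hjort and D.~Pollard.
Asymptotics for minimisers of convex processes.
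Preprint, 1993. arXiv:1107.3806.

\bibitem[Klatt et~al.(2020)]{KTM20}
M.~Klatt, C.~Tameling, and A.~Munk.
Empirical regularized optimal transport: Statistical theory and applications.
\emph{SIAM Journal on Mathematics of Data Science}, 2(2):419--443, 2020.

\bibitem[Klatt et~al.(2022)]{KMZ22}
M.~Klatt, A.~Munk, and Y.~Zemel.
Limit laws for empirical optimal solutions in random linear programs.
\emph{Annals of Operations Research}, 315:251--278, 2022.

\bibitem[Liu et~al.(2023)]{LBN23}
S.~Liu, F.~Bunea, and J.~Niles-Weed.
Asymptotic confidence sets for random linear programs.
In \emph{Conference on Learning Theory}, 2023.

\bibitem[Liu et~al.(2025)]{LBN25}
S.~Liu, F.~Bunea, and J.~Niles-Weed.
Beyond entropic regularization: Debiased Gaussian estimators for discrete optimal transport and general linear programs.
arXiv:2505.04312, 2025.

\bibitem[Richardson(1911)]{Ric11}
L.~F. Richardson.
The approximate arithmetical solution by finite differences of physical problems involving differential equations, with an application to the stresses in a masonry dam.
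\emph{Philosophical Transactions of the Royal Society A}, 210:307--357, 1911.

\bibitem[Rockafellar(1970)]{Roc70}
R.~T. Rockafellar.
\emph{Convex Analysis}.
Princeton University Press, 1970.

\bibitem[van~der Vaart(1998)]{Vaa98}
A.~W. van~der Vaart.
\emph{Asymptotic Statistics}.
Cambridge University Press, 1998.

\end{thebibliography}

\end{document}
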